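\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hN}{\widehat N}
\newcommand{\hL}{\widehat L}
\newcommand{\hS}{\widehat S}
\allowdisplaybreaks

\title{Asymptotic expansions of every order for the distribution of particles in a branching random walk with a random environment in time}
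\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a supercritical branching random walk on the real line whose offspring and moving laws are chosen afresh in each generation by an i.i.d.\ environment. We prove the almost sure expansion of arbitrary order $\kappa$ in the central limit theorem that was conjectured by Gao and Liu. Under Cram\'er's condition it holds uniformly in space, with $\kappa+2$ moments for the moving law and an $N(\ln N)^{1+\kappa/2}$ moment for the offspring law. The exponent $1+\kappa/2$ cannot be lowered. We also give necessary and sufficient conditions on the offspring law, both for this expansion and for that of the empirical distribution of the particles, for which the exponent $\max(1,\kappa/2)$ is enough. The proofs rely on conditioning on the ranked family sizes of all generations, on a maximal inequality for subadditive arrays, and on a martingale representation of the remainder in Fourier space.
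\end{abstract}

\section{Introduction}

Harris (1963, \cite{Harris}) conjectured that the particles of a supercritical branching random walk are asymptotically normally distributed. Almost sure versions of this statement are due to Asmussen and Kaplan (1976, \cite{AK}) and Biggins (1990, \cite{Biggins}), among others. For Gaussian and simple random walk steps, the first correction term was predicted by R\'ev\'esz (1994, \cite{Revesz}) and established by Chen (2001, \cite{Chen}). For moving laws satisfying Cram\'er's condition, and in a random environment in time, Gao and Liu obtained the expansion of order one (2016, \cite{GL16}) and then those of orders two and three (2018, \cite{GL18}). They conjectured a formula for every order $\kappa$, under sufficiently strong but unspecified moment assumptions \cite[Conjecture 2.7]{GL18}.

Expansions of arbitrary order are known for special motions in a constant environment. R\'ev\'esz, Rosen and Shi (2005, \cite{RRS}) treated the local limit theorem for the branching Wiener process. Gr\"ubel and Kabluchko (2017, \cite{GK}) treated walks on $\mathbb Z$, assuming exponential moments for the steps and a moment of order greater than one for the offspring number $N$. The closest result to ours is that of Gao and Liu (2021, \cite{GL21}), who expanded the central limit theorem for the branching Wiener process to every order. In dimension one they require $\E N(\ln^+N)^{1+\lambda}<\infty$ for some $\lambda>3(\kappa+1)$. Hou, Ren and Song (2023, \cite{HRS}) proved an analogue for the additive measures of branching Brownian motion, with $\lambda>3\kappa+8$ in dimension one, and remarked that arbitrary orders may be difficult to reach for general branching random walks. To our knowledge the conjecture has remained open, even in a constant environment.

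This article has two aims. The first is to prove the conjecture, uniformly in the space variable. The table compares the assumptions. Here $\eta$ is the number of moments of the moving law, and $\lambda$ is the logarithmic exponent as above (see \eqref{H1}).
\begin{center}
\begin{tabular}{c|l|l}
order & earlier results & this article\\ \hline
$1$ & $\lambda>8$, $\eta>12$ \cite{GL16} & $\lambda=1/2$, $\eta=3$\\
$2$ & $\lambda>18$, $\eta>24$ \cite{GL18} & $\lambda=1$, $\eta=4$\\
$3$ & $\lambda>32$, $\eta>40$ \cite{GL18} & $\lambda=3/2$, $\eta=5$\\
any $\kappa$ & branching Wiener process, $\lambda>3(\kappa+1)$ \cite{GL21} & $\lambda=\kappa/2$, $\eta=\kappa+2$
\end{tabular}
\end{center}
We also dispense with the negative moment of the offspring mean assumed in \cite{GL16,GL18}.

The second aim is to decide exactly which offspring laws allow a uniform expansion of order $\kappa$. The answer depends on the normalisation. If the counting measure is divided by the population size, the expansion exists if and only if an explicit series converges. If it is divided by the quenched mean population size, as in the conjecture, one further condition is necessary and sufficient.

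Section \ref{sec2} describes the model and states the results: Theorem \ref{thm-mart} on the martingales that provide the coefficients, and Theorems \ref{thm-emp} and \ref{thm-conj} on the expansions. Section \ref{sec3} contains the estimates for sums of independent variables, the conditioning and decomposition on which the proofs are built, and a maximal inequality. The expansions are proved in Section \ref{sec4}, and Theorem \ref{thm-mart} in Section \ref{sec5}.

\section{Main results}\label{sec2}

\subsection{Description of the model}
We use the model of \cite{GL16,GL18}. The environment is an i.i.d.\ sequence $\xi=(\xi_n)_{n\ge0}$. Each $\xi_n$ determines an offspring law $p(\xi_n)$ on $\{0,1,\dots\}$, with mean $m_n\in(0,\infty)$, and a moving law $G_n=G(\xi_n)$ on $\R$. These two laws may be dependent.

Particles are labelled by finite sequences $u$ of positive integers, and the length $|u|$ is the generation of $u$. Given $\xi$, let all the variables $N_u$ and $L_{ui}$ ($i\ge1$) be independent, with laws $p(\xi_{|u|})$ and $G_{|u|}$ respectively. The ancestor $\varnothing$ sits at $S_\varnothing=0$. A particle $u$ has children $u1,\dots,uN_u$, located at $S_{ui}=S_u+L_{ui}$. We write $\T$ for the genealogical tree and $\T_n$ for its $n$-th generation. The quenched law and expectation are $\P_\xi$ and $\E_\xi$, and the annealed ones are $\P$ and $\E$. Finally,
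\[
\sD_n=\sigma(\xi,\,N_u,\,L_{ui}: |u|<n,\ i\ge1),\qquad n\ge0 .
\]

\subsection{The main results}
Put
\[
Z_n(t)=\sum_{u\in\T_n}\ind{S_u\le t},\qquad z_n=\#\T_n,\qquad \Pi_n=m_0\cdots m_{n-1},\qquad W_n=z_n/\Pi_n,
\]
and let $\cS=\{z_n\ge1\text{ for all }n\}$ be the survival event. Let $\hN_n,\hL_n$ ($n\geq 0$) be independent under $\P_\xi$, with laws $p(\xi_n)$ and $G_n$. Define
\[
X_n=\frac{\hN_n}{m_n},\quad l_n=\E_\xi\hL_n,\quad \ell_n=\sum_{k<n}l_k,\quad \sigma_n^2=\E_\xi(\hL_n-l_n)^2,\quad s_n^2=\sum_{k<n}\sigma_k^2 .
\]
Fix an integer $\kappa\ge1$, and consider the conditions
\begin{gather}
\mu:=\E\ln m_0\in(0,\infty),\qquad \E\big[X_0(\ln^+\hN_0)^{1+\lambda}\big]<\infty, \label{H1}\\
\P\Big(\limsup_{|\theta|\to\infty}\big|\E_\xi e^{\ii\theta\hL_0}\big|<1\Big)>0,\qquad \E|\hL_0-l_0|^{\kappa+2}<\infty. \label{H2}
\end{gather}
\emph{In the whole article we assume \eqref{H1} with $\lambda=0$, and \eqref{H2}.} The first assumption is the Kesten--Stigum condition. It implies that $W=\lim W_n$ satisfies $\E_\xi W=1$ almost surely (a.s.) and that $W>0$ a.s.\ on $\cS$; see \cite{AthK,Tanny}. In particular $\P_\xi(\cS)>0$ a.s. The second assumption gives $s_n^2/n\to\E\sigma_0^2>0$ a.s.

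The criterion for an expansion of order $\kappa$ will be
\begin{equation}\label{C}\tag{$\mathrm C_\kappa$}
\sum_{k=1}^\infty\E\min\Big\{1,\ k^{\kappa/2}e^k\,\P_\xi(X_0>e^k)\Big\}<\infty .
\end{equation}

\begin{rem}\label{rem-C}
Condition \eqref{C} holds whenever $\E[X_0(\ln^+\hN_0)^{\kappa/2}]<\infty$, so it is automatic for $\kappa\le2$. Indeed, if $k>2\ln^-m_0$ and $X_0>e^k$, then $k<2\ln^+\hN_0$. Since $\sum_ke^k\ind{X_0>e^k}\le2X_0$, the series in \eqref{C} is at most $2\E\ln^-m_0+2\E[X_0(2\ln^+\hN_0)^{\kappa/2}]$.
\end{rem}

The coefficients of the expansions are limits of martingales. For $0\le j\le\kappa$ let
\begin{equation}\label{defA}
A_{j,n}(x)=\frac1{\ii^j}\frac{\partial^j}{\partial\theta^j}\bigg[\frac{e^{\ii\theta x}}{\prod_{k<n}\E_\xi e^{\ii\theta(\hL_k-l_k)}}\bigg]_{\theta=0},\qquad
N_{j,n}=\frac1{\Pi_n}\sum_{u\in\T_n}A_{j,n}(S_u-\ell_n).
\end{equation}
Each $A_{j,n}$ is a real polynomial of degree $j$. We have $N_{0,n}=W_n$, and $N_{1,n},N_{2,n},N_{3,n}$ are the three martingales of \cite{GL18}. Such formal derivatives of the additive martingale are well known; see for instance \cite{GK,Nakashima}. We shall also need
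\[
b_n=n^{-\kappa/2}\Pi_n,\qquad \tau_n=\E_\xi\big[X_n\ind{X_n>b_n}\big],\qquad n\ge1 .
\]

\begin{thm}[Convergence rates of the martingales]\label{thm-mart}
For $0\le j\le\kappa$, the sequence $(N_{j,n},\sD_n)$ is a martingale under $\P_\xi$. If \eqref{C} holds, it converges a.s.\ to a finite limit $V_j$, and a.s.\ on $\cS$,
\begin{gather}
\frac{N_{j,n}}{W_n}-\frac{V_j}{W}=o\big(n^{-(\kappa-j)/2}\big),\label{rateN}\\
W_n-W=(W+o(1))\sum_{k\ge n}\tau_k+o(n^{-\kappa/2}).\label{rateW}
\end{gather}
\end{thm}

This is proved in Section \ref{sec5}. We write $V=(V_0,\dots,V_\kappa)$, where $V_0=W$.

Let $\Phi$ be the standard normal distribution function, and $\gamma_{r,k}$ the $r$-th cumulant of $\hL_k-l_k$ under $\P_\xi$. The Edgeworth function of order $q\le\kappa$ is $U_{q,n}=\Phi+\sum_{r=1}^qn^{-r/2}Q_{r,n}$, where
\begin{equation}\label{defQ}
Q_{r,n}=\sum(-1)^{r}\,\Phi^{(r+2s)}\prod_{l=1}^r\frac1{k_l!}\Big(\frac{\lambda_{l+2,n}}{(l+2)!}\Big)^{k_l},\qquad
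\lambda_{r,n}=\frac{n^{(r-2)/2}}{s_n^{r}}\sum_{k<n}\gamma_{r,k}.
\end{equation}
The first sum runs over the integers $k_1,\dots,k_r\ge0$ with $\sum_l lk_l=r$, and $s=\sum_lk_l$. For $v=(v_0,\dots,v_\kappa)\in\R^{\kappa+1}$ set
\[
\cE_n(v;t)=\sum_{j=0}^\kappa\frac{(-1)^jv_j}{j!\,s_n^j}\,U^{(j)}_{\kappa-j,n}(t).
\]
Conjecture 2.7 of \cite{GL18} asserts that $\Pi_n^{-1}Z_n(\ell_n+s_nt)=\cE_n(V;t)+o(n^{-\kappa/2})$ a.s.\ for each $t$ and some random coefficients, provided enough moments are finite.\footnote{We follow the numbering of the arXiv version. The factor $s_n^{-2\nu}$ printed there in $\lambda_{\nu,n}$ should read $s_n^{-\nu}$, as in Lemma 3.1 of the same paper.}

\begin{thm}[Expansion of the empirical distribution]\label{thm-emp}
\leavevmode
\begin{enumerate}
\item[(1)] If \eqref{C} holds, then a.s.\ on $\cS$,
\begin{equation}\label{exp-emp}
\sup_{t\in\R}\Big|\frac{Z_n(\ell_n+s_nt)}{z_n}-\cE_n(V/W;t)\Big|=o(n^{-\kappa/2}).
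\end{equation}
\item[(2)] If \eqref{C} fails, then a.s.\ on $\cS$, simultaneously for all $v\in\R^{\kappa+1}$,
\[
\limsup_{n\to\infty}\ n^{\kappa/2}\sup_{t\in\R}\Big|\frac{Z_n(\ell_n+s_nt)}{z_n}-\cE_n(v;t)\Big|=\infty .
\]
\end{enumerate}
\end{thm}

By Remark \ref{rem-C}, the expansions \eqref{exp-emp} of orders one and two need nothing of the offspring law beyond the Kesten--Stigum condition.

\begin{thm}[Finite order expansion]\label{thm-conj}
If \eqref{H1} holds with $\lambda=\kappa/2$, then
\begin{equation}\label{exp-conj}
\sup_{t\in\R}\Big|\frac{Z_n(\ell_n+s_nt)}{\Pi_n}-\cE_n(V;t)\Big|=o(n^{-\kappa/2})\quad\text{a.s.}
\end{equation}
More precisely, \eqref{exp-conj} holds for some random vector in place of $V$ if and only if \eqref{C} holds and
\begin{equation}\label{tail}
\sum_{k\ge n}\tau_k=o(n^{-\kappa/2})\quad\text{a.s.}
\end{equation}
In that case it holds for the vector $V$ of Theorem \ref{thm-mart}.
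\end{thm}

The criteria are simplest when the genealogy is a Galton--Watson tree.

\begin{cor}[Galton--Watson branching]\label{cor}
Suppose that $p(\xi_0)$ is non-random, and let $N$ have this law.
\begin{enumerate}
\item[(1)] The expansion \eqref{exp-emp} holds if and only if $\E N(\ln^+N)^{\kappa/2}<\infty$.
\item[(2)] The expansion \eqref{exp-conj} holds if and only if $\E[N(\ln^+N-y)^+]=o(y^{-\kappa/2})$ as $y\to\infty$.
\item[(3)] Let the moving law be non-random too. For each $\lambda\in[0,\kappa/2)$ there is an offspring law satisfying \eqref{H1} such that, a.s.\ on $\cS$, for all $t\in\R$ and $v\in\R^{\kappa+1}$,
\[
n^{\kappa/2}\big|\Pi_n^{-1}Z_n(\ell_n+s_nt)-\cE_n(v;t)\big|\longrightarrow\infty .
\]
\end{enumerate}
\end{cor}

\begin{rem}
(1) By part (3), the value $\lambda=\kappa/2$ is optimal even at a single point $t$, and even for the branching Wiener process. The condition in part (2) is the criterion of Asmussen (1976, \cite{Asmussen}) for $W_n-W=o(n^{-\kappa/2})$. In a constant environment, $\kappa+2$ moments of the moving law are needed just to define $Q_{\kappa,n}$. We make no other claim about the necessity of \eqref{H2}.

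(2) In a random environment, \eqref{C} can be much weaker than the moment condition of Remark \ref{rem-C}. Let $\P(\xi_0=i)$ be proportional to $(i\ln i)^{-2}$ for $i\ge2$. In the state $i$, let a particle have $2^i$ children with probability $2^{1-i}$, and none otherwise. Then \eqref{H1} holds for $\lambda=0$ and for no $\lambda>0$. In the state $i$, however, the sum over $k$ of the minima in \eqref{C} is $O(\ln i)$. Hence \eqref{C} holds for every $\kappa$.
\end{rem}

Like \cite{AK,GL16,GL18}, we cut the process at an intermediate generation $k_n$, and like \cite{GL16,GL18} we apply an Edgeworth expansion to the later steps. In \cite{GL16,GL18}, $k_n$ is a small power of $n$, so that a Taylor expansion can be made particle by particle. This is the source of the large exponents. We take $k_n$ comparable with $n$, which requires three further ingredients. First, we condition on the ranked family sizes of every generation. This turns the population into an exchangeable model in the sense of Cannings (1974, \cite{Cannings}), in which second moments are available however heavy the tail of the offspring law. Secondly, a maximal inequality controls the fluctuations after time $k_n$ without logarithmic loss. Thirdly, the Taylor remainder of the Fourier transform at time $k_n$ is a sum of martingale differences. This exploits the cancellation between particles and treats all orders at once.

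From now on we assume $l_n=0$, as we may by subtracting $l_{|u|}$ from $L_{ui}$, and we write
\[
a=\kappa/2 .
\]
The letter $C$ denotes deterministic constants, and $K$ denotes a.s.\ finite constants depending on $\xi$. Their values may vary.

\section{Preliminary results}\label{sec3}

For a finite signed measure $\zeta$ on $\R$, write $\zeta(f)=\int f\,d\zeta$, $\widehat\zeta(\theta)=\int e^{\ii\theta x}\zeta(dx)$ and
\[
\|\zeta\|=\sup_{x\in\R}|\zeta((-\infty,x])| .
\]
Then $\|\zeta*\zeta'\|\le\|\zeta\|\,|\zeta'|(\R)$. In particular, convolution with a probability measure does not increase $\|\cdot\|$. Put
\[
G_{i,j}=G_i*\dots*G_{j-1}\quad(G_{i,i}=\delta_0),\qquad\varphi_{i,j}=\widehat G_{i,j},\qquad \hS_n=\sum_{k<n}\hL_k,\qquad y_n(x)=|x|+\sqrt n .
\]

\subsection{The Edgeworth expansion and moment bounds for the random walk}

We use the following theorem of Bai and Zhao (1986, \cite{BZ}), which is also quoted in \cite[Lemma 3.1]{GL18}.

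\begin{lem}[\cite{BZ}]\label{lem-BZ}
Let $k\ge3$ be an integer. Let $Y_1,\dots,Y_n$ be independent and centred, with finite $k$-th moments and $B^2=\sum_j\E Y_j^2>0$. Let $U$ be their Edgeworth function of order $k-2$, formed as in \eqref{defQ}. Put $B_x=B(1+|x|)$ and $\delta=B^2/(12\sum_j\E|Y_j|^3\ind{|Y_j|\le B})$. Then for all $x\in\R$,
\begin{multline*}
\Big|\P\Big(\sum_jY_j\le Bx\Big)-U(x)\Big|\le C(k)\bigg\{B_x^{-k}\sum_j\E\big[|Y_j|^k\min(1,|Y_j|/B_x)\big]\\
+\frac{n^{k(k+1)/2}}{(1+|x|)^{k+1}}\Big(\sup_{|\theta|\ge\delta}\frac1n\sum_j|\E e^{\ii\theta Y_j}|+\frac1{2n}\Big)^n\bigg\}.
\end{multline*}
\end{lem}

Let $U$ and $B$ correspond to $\hL_i,\dots,\hL_{j-1}$ under $\P_\xi$, with $k=\kappa+2$, and let $\Psi_{i,j}$ be the signed measure with distribution function $U(\cdot/B)$. For $v\in\R^{\kappa+1}$, let $\rho_v$ be the signed measure on $\{0,1,\dots,\kappa\}$ such that $\int x^j\rho_v(dx)=v_j$ for $0\le j\le\kappa$. It exists because the Vandermonde matrix is invertible.

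\begin{lem}\label{lem-edge}
Let $\varepsilon_0=\E\sigma_0^2/8$. For almost every $\xi$,
\begin{gather}
\|G_{0,n}-\Psi_{0,n}\|+\|G_{n,2n}-\Psi_{n,2n}\|=o(n^{-a}),\label{edge1}\\
|\widehat\Psi_{n,2n}(\theta)|\le Ke^{-\varepsilon_0n\theta^2}\quad\text{for all large $n$ and all }\theta\in\R,\label{edge2}\\
\sup_{t\in\R}\big|\rho_v*G_{0,n}((-\infty,s_nt])-\cE_n(v;t)\big|=o(n^{-a})\quad\text{for all }v\in\R^{\kappa+1}.\label{edge3}
\end{gather}
\end{lem}

\begin{proof}
The strong law of large numbers applies to averages over $0\le j<n$ and, by subtraction, to averages over $n\le j<2n$. For either block it shows that $B^2/n\to\E\sigma_0^2$, that the normalised cumulants in \eqref{defQ} converge, and that eventually $\delta\ge\delta_0$ for a constant $\delta_0>0$.

Apply Lemma \ref{lem-BZ} with $k=\kappa+2$; its right side is largest at $x=0$. For each integer $b\geq 1$, the upper limit of the average of $\E_\xi[|\hL_j|^k\min(1,|\hL_j|/B)]$ is at most $\E[|\hL_0|^k\min(1,|\hL_0|/b)]$, which tends to $0$ as $b\to\infty$. So the first term is $B^{-k}o(n)=o(n^{-a})$. A characteristic function satisfying Cram\'er's condition has modulus bounded away from $1$ on $\{|\theta|\ge\delta_0\}$. Hence the average of $\sup_{|\theta|\ge\delta_0}|\widehat G_j(\theta)|$ converges to a number smaller than $1$, and the second term is exponentially small. This proves \eqref{edge1}.

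The function $\widehat\Psi_{n,2n}(\theta)$ equals $e^{-B^2\theta^2/2}$ times a polynomial in $B\theta$ of degree at most $3\kappa$ with bounded coefficients. Its modulus is therefore at most $Ke^{-B^2\theta^2/4}$, which gives \eqref{edge2}.

By \eqref{edge1}, $\rho_v*G_{0,n}((-\infty,s_nt])=\int U_{\kappa,n}(t-x/s_n)\rho_v(dx)+o(n^{-a})$ uniformly in $t$. Each derivative of $\Phi$ and of $Q_{r,n}$ is bounded, uniformly in large $n$. By Taylor's formula the integral is
\[
\sum_{j=0}^\kappa\frac{(-1)^jv_j}{j!\,s_n^j}U_{\kappa,n}^{(j)}(t)+O(n^{-a-1/2}).
\]
The terms $s_n^{-j}n^{-r/2}Q_{r,n}^{(j)}$ with $j+r>\kappa$ are also $O(n^{-a-1/2})$, and removing them leaves $\cE_n(v;t)$.
\end{proof}

The next lemma shows that $\kappa+2$ moments allow us to truncate the positions in generation $n$ at level $n$.

\begin{lem}\label{lem-mom}
For almost every $\xi$ and all $n\ge1$,
\begin{gather}
\E_\xi|\hS_n|^l\le Kn^{l/2}\quad(0\le l\le\kappa+2),\label{mom1}\\
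\int_{|x|\le n}y_n^{2\kappa+2}\,dG_{0,n}\le Kn^{\kappa+1},\label{mom2}\\
\sum_{k\ge1}\int_{|x|>k}y_k^\kappa\,dG_{0,k}<\infty.\label{mom3}
\end{gather}
\end{lem}

\begin{proof}
Put $r=\kappa+2$. By the law of large numbers, $s_n^2+\sum_{j<n}\E_\xi|\hL_j|^r\le Kn$. Thus \eqref{mom1} follows from the inequalities of Rosenthal and Jensen.

We use the Fuk--Nagaev inequality \cite[Lemma 2.3]{Petrov}: if the $Y_j$ are independent and centred and $\sum_j\E Y_j^2\le B^2$, then
\begin{equation}\label{FN}
\P\Big(\Big|\sum_jY_j\Big|\ge x\Big)\le\sum_j\P(|Y_j|\ge x/r)+2e^r\Big(1+\frac{x^2}{rB^2}\Big)^{-r},\qquad x>0 .
\end{equation}
Under $\P_\xi$ it gives
\[
\E_\xi\big[|\hS_n|^{2\kappa+2}\ind{|\hS_n|\le n}\big]\le K\int_0^nx^{2\kappa+1}\big(nx^{-r}+(1+x^2/n)^{-r}\big)dx\le Kn^{\kappa+1},
\]
and \eqref{mom2} follows.

Under $\P$ the $\hL_j$ are i.i.d.\ and centred. For $1\le k\le2x$, \eqref{FN} gives $\P(|\hS_k|\ge x)\le2x\P(|\hL_0|\ge x/r)+Cx^{-r}$. Consequently
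\begin{align*}
\sum_{k\ge1}\E\big[|\hS_k|^\kappa\ind{|\hS_k|>k}\big]&\le2\kappa\sum_{k\ge1}\int_{k/2}^\infty x^{\kappa-1}\P(|\hS_k|\ge x)\,dx\\
&\le C\int_{1/2}^\infty\big(x^{\kappa+1}\P(|\hL_0|\ge x/r)+x^{-2}\big)dx<\infty .
\end{align*}
Since $y_k(x)\le2|x|$ for $|x|>k$, this proves \eqref{mom3}.
\end{proof}

We next consider the polynomials \eqref{defA} and the Taylor remainder
\[
f_{n,\theta}(x)=e^{\ii\theta x}-\varphi_{0,n}(\theta)\sum_{j=0}^\kappa A_{j,n}(x)\frac{(\ii\theta)^j}{j!}.
\]

\begin{lem}\label{lem-poly}
For almost every $\xi$, all $x,\theta\in\R$ and $0\le j\le\kappa$, we have
\begin{equation}\label{harm}
\int A_{j,n+1}(x+y)\,G_n(dy)=A_{j,n}(x),\qquad\int f_{n+1,\theta}(x+y)\,G_n(dy)=\widehat G_n(\theta)f_{n,\theta}(x)
\end{equation}
for $n\ge0$, and
\begin{equation}\label{polybd}
|A_{j,n}|\le Ky_n^j,\qquad|f_{n,\theta}|\le K\min\big\{(|\theta|y_n)^\kappa,(|\theta|y_n)^{\kappa+1}\big\}
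\end{equation}
for $n\ge1$.
\end{lem}

\begin{proof}
Near $\theta=0$ we have $\int e^{\ii\theta(x+y)}G_n(dy)/\varphi_{0,n+1}(\theta)=e^{\ii\theta x}/\varphi_{0,n}(\theta)$. Differentiating $j$ times at $0$ gives the first identity in \eqref{harm}, which implies the second.

Let $\Gamma_{l,n}=\sum_{k<n}\gamma_{l,k}$. For $2\le l\le\kappa$, the law of large numbers gives $|\Gamma_{l,n}|\le Kn\le Kn^{l/2}$. By Fa\`a di Bruno's formula, $A_{j,n}(x)$ is a fixed linear combination of the products $x^{k_1}\prod_{l\ge2}\Gamma_{l,n}^{k_l}$ with $\sum_llk_l=j$. This proves the bound on $A_{j,n}$, and hence the bound on $f_{n,\theta}(x)$ when $|\theta|y_n(x)\ge1$.

The function $\theta\mapsto f_{n,\theta}(x)$ is of class $C^{\kappa+1}$, and its derivatives of orders $0,\dots,\kappa$ vanish at $0$. On the interval $|\theta|\le1/y_n(x)$, the $l$-th derivatives ($l\le\kappa+1$) of $e^{\ii\theta x}$, of $\varphi_{0,n}(\theta)$ and of $\sum_jA_{j,n}(x)(\ii\theta)^j/j!$ are all bounded by $Ky_n(x)^l$; for $\varphi_{0,n}$ this follows from \eqref{mom1}. The formulas of Leibniz and Taylor then give $|f_{n,\theta}(x)|\le K(|\theta|y_n(x))^{\kappa+1}$ on that interval.
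\end{proof}

\subsection{Notation, conditioning and a key decomposition}

Let $\mathbf N_n$ be the vector $(N_u)_{u\in\T_n}$ rearranged in non-increasing order. Put
\[
\sG=\sigma(\xi,\mathbf N_0,\mathbf N_1,\dots),\qquad\sH_n=\sG\vee\sD_n .
\]
Thus $\sG$ records the family sizes in each generation, but not which particle has which family. We denote by $\bP$ and $\bE$ the conditional law and expectation given $\sG$. For each $i\ge0$, the following two facts hold.
\begin{itemize}
\item[(F1)] Given $\sH_i$, the genealogical subtrees rooted at the particles of $\T_i$ are exchangeable.
\item[(F2)] Given $\sH_i$ and $\T$, the displacements $L_v$ with $v\in\T$, $|v|>i$, are independent, with laws $G_{|v|-1}$.
\end{itemize}
For (F1), note that the subtrees are i.i.d.\ given $\sD_i$, that $(\mathbf N_k)_{k<i}$ is $\sD_i$-measurable, and that $(\mathbf N_k)_{k\ge i}$ is a symmetric function of the subtrees. Fact (F2) holds because displacements and offspring numbers are independent under $\P_\xi$.

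On $\cS$ define
\[
w_u=\frac{N_u}{z_{n+1}}\quad(u\in\T_n),\qquad c_n=\sum_{u\in\T_n}w_u^2,\qquad w_n^*=\max_{u\in\T_n}w_u .
\]
The number $c_n$ is the probability that two particles drawn with replacement from $\T_{n+1}$ have the same parent. The event $\cS$ and the variables $z_n,c_n,w_n^*$ are $\sG$-measurable, so they are constants under $\bP$. Whenever we use $\bP$, we work on $\cS$. Clearly $c_n\ge\max(1/z_n,1/z_{n+1})$. By (F1), for distinct $u,v\in\T_n$,
\begin{equation}\label{wmom}
\bE[w_u|\sH_n]=\frac1{z_n},\quad\bE[w_u^2|\sH_n]=\frac{c_n}{z_n},\quad0\le\bE[w_uw_v|\sH_n]=\frac{1-c_n}{z_n(z_n-1)}\le\frac1{z_n^2}.
\end{equation}
The empirical distribution of generation $n$ is $\nu_n=z_n^{-1}\sum_{u\in\T_n}\delta_{S_u}$. For $n\ge1$ put
\[
D_n=\nu_n-\nu_{n-1}*G_{n-1},\qquad\Lambda_n=\nu_n+\nu_{n-1}*G_{n-1},
\]
so that $|D_n(f)|\le\Lambda_n(|f|)$. By (F2) with $i=0$ we have $\bE\nu_n=G_{0,n}$, and hence $\bE\Lambda_n=2G_{0,n}$. Therefore \eqref{mom3} implies
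\begin{equation}\label{far}
\sum_{n\ge1}\int_{|x|>n}y_n^\kappa\,d\Lambda_n<\infty\quad\text{a.s.\ on }\cS .
\end{equation}

\begin{lem}\label{lem-step}
Let $f:\R\to\mathbb C$ be bounded and measurable; it may depend on $\xi$. Then for $n\geq 0$,
\[
\bE[D_{n+1}(f)|\sH_n]=0,\qquad\bE|D_{n+1}(f)|^2\le2c_n\,G_{0,n+1}(|f|^2).
\]
\end{lem}

\begin{proof}
Let $g(x)=\int f(x+y)G_n(dy)$ and $\bar g=g-\nu_n(g)$. Then
\[
D_{n+1}(f)=\frac1{z_{n+1}}\sum_{u\in\T_n}\sum_{i=1}^{N_u}\big(f(S_{ui})-g(S_u)\big)+\sum_{u\in\T_n}w_u\bar g(S_u).
\]
Given $\sH_n$ and $\T$, the terms of the double sum are independent and centred, and the last sum is fixed. So the two parts are orthogonal. By \eqref{wmom}, the second moment of the first part given $\sH_n$ is at most $z_{n+1}^{-1}\,\nu_n*G_n(|f|^2)$.

Since $\sum_u\bar g(S_u)=0$, the second part is centred given $\sH_n$, and $\sum_{u\ne v}\bar g(S_u)\overline{\bar g(S_v)}=-\sum_u|\bar g(S_u)|^2\le0$. By \eqref{wmom}, its second moment given $\sH_n$ is at most $c_n\nu_n(|\bar g|^2)\le c_n\,\nu_n*G_n(|f|^2)$. It remains to use $1/z_{n+1}\le c_n$ and to take expectations.
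\end{proof}

Assume \eqref{C}, and put $\rho=\rho_{V/W}$ on $\cS$. By \eqref{edge3}, the expansion \eqref{exp-emp} is equivalent to $\|\nu_n-\rho*G_{0,n}\|=o(n^{-a})$. For $n\ge2$ let $k_n$ be the power of $2$ such that $n/4<k_n\le n/2$. We decompose
\begin{equation}\label{decomp}
\nu_n-\rho*G_{0,n}=\mathbb A_n+\mathbb B_n,
\end{equation}
where
\[
\mathbb A_n=\nu_n-\nu_{k_n}*G_{k_n,n},\qquad\mathbb B_n=(\nu_{k_n}-\rho*G_{0,k_n})*G_{k_n,n}.
\]

\subsection{A maximal inequality}
The proof of the following lemma combines an induction over subintervals, as in Billingsley (1968, \cite[\S12]{Billingsley}), with the stopping argument of Hoffmann-J{\o}rgensen (1974, \cite{HJ}).

\begin{lem}\label{lem-max}
On some probability space, let $(\mathscr F_j)$ be a filtration, and for $0\le i\le j$ let $d(i,j)\ge0$ be $\mathscr F_j$-measurable. Suppose that $d(i,i)=0$ and that $d(i,k)\le d(i,j)+d(j,k)$ for $i\le j\le k$. Let $\alpha_k>0$ be constants, put $\alpha(i,j)=\sum_{i\le k<j}\alpha_k$, and suppose that
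\[
P(d(i,j)>x\,|\,\mathscr F_i)\le\alpha(i,j)/x^2\qquad\text{for all }i\le j,\ x>0 .
\]
Then there is an absolute constant $C_*$ such that $d^*(i,j)=\max_{i\le k\le j}d(i,k)$ satisfies
\[
P(d^*(i,j)>x\,|\,\mathscr F_i)\le C_*\,\alpha(i,j)/x^2\qquad\text{for all }i\le j,\ x>0 .
\]
\end{lem}

\begin{proof}
Let $R=4\cdot36^2$ and $C_*=8R+80$. We argue by induction on $j-i$, the case $j=i$ being trivial. Put $\beta=\alpha(i,j)/x^2$. We may assume that $C_*\beta<1$.

Group the integers $k\in[i,j]$ according to the value of $\lfloor R\alpha(i,k)/\alpha(i,j)\rfloor$. This gives at most $R+1$ blocks $[p,q]$ of consecutive integers. Each has $\alpha(p,q)\le\alpha(i,j)/R$. Each also has $q-p<j-i$, because $i$ and $j$ lie in different blocks. For a block $[p,q]$, let $T$ be the first $k>p$ with $d(p,k)>x/6$. If $d^*(i,j)>x$, then one of the following events occurs:
\begin{itemize}
\item[(a)] $d(i,p)>x/2$ for some block;
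\item[(b)] $d(k,k+1)>x/6$ for some $k\in[i,j)$;
\item[(c)] $T\le q$ and $d^*(T,q)>x/6$ for some block.
\end{itemize}
Indeed, suppose that none occurs, and let $k\in[p,q]$. If $k<T$, then $d(i,k)\le x/2+x/6$. Otherwise
\[
d(i,k)\le d(i,p)+d(p,T-1)+d(T-1,T)+d(T,k)\le x .
\]

Given $\mathscr F_i$, events (a) and (b) have probabilities at most $4(R+1)\beta$ and $36\beta$. For (c), apply the induction hypothesis to $[k,q]$ on each event $\{T=k\}\in\mathscr F_k$, and then to $[p,q]$. This bounds its probability by
\[
(R+1)(36C_*\beta/R)^2\le2\cdot36^2C_*\beta/R=C_*\beta/2 .
\]
The three bounds add up to $C_*\beta$.
\end{proof}

\section{Proofs of Theorems \ref{thm-emp} and \ref{thm-conj}}\label{sec4}

\subsection{Outline of proofs}
The proofs are divided into four lemmas. The first translates \eqref{C} into a property of the family sizes. Put
\[
\beta_n=\Pi_n\,\E_\xi\min(1,X_n^2/b_n^2),\qquad n\ge1.
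\]

\begin{lem}\label{lem-fam}
\leavevmode
\begin{enumerate}
\item[(1)] If \eqref{C} holds, then $\sum_n\beta_n<\infty$ a.s., and $\sum_nn^\kappa c_n<\infty$ a.s.\ on $\cS$.
\item[(2)] If \eqref{C} fails, then $\limsup_nn^aw_n^*=\infty$ a.s.\ on $\cS$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem-A}
If \eqref{C} holds, then $\|\mathbb A_n\|=o(n^{-a})$ a.s.\ on $\cS$.
\end{lem}

\begin{lem}\label{lem-B}
If \eqref{C} holds, then $\|\mathbb B_n\|=o(n^{-a})$ a.s.\ on $\cS$.
\end{lem}

\begin{lem}\label{lem-nec}
If \eqref{C} fails, then $\limsup_nn^a\|D_{n+1}\|=\infty$ a.s.\ on the event
\[
\cS'=\cS\cap\big\{\nu_n((-\infty,s_nt])\to\Phi(t)\text{ for }t=\pm1\big\}.
\]
\end{lem}

Lemma \ref{lem-B} uses Theorem \ref{thm-mart}, whose proof depends only on Section \ref{sec3} and Lemma \ref{lem-fam}(1). We first deduce the main results from the lemmas.

\begin{proof}[Proof of Theorem \ref{thm-emp}]
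Part (1) follows from \eqref{decomp}, Lemmas \ref{lem-A} and \ref{lem-B}, and \eqref{edge3}.

For part (2), take an outcome in $\cS$ for which Lemma \ref{lem-edge} applies and the upper limit is finite for some $v$. By \eqref{edge3}, $\|\nu_n-\rho_v*G_{0,n}\|=O(n^{-a})$. Comparing total masses gives $v_0=1$. Hence $\cE_n(v;t)\to\Phi(t)$, and the outcome lies in $\cS'$. Moreover
\[
D_{n+1}=(\nu_{n+1}-\rho_v*G_{0,n+1})-(\nu_n-\rho_v*G_{0,n})*G_n,
\]
so $\|D_{n+1}\|=O(n^{-a})$. By Lemma \ref{lem-nec}, all such outcomes lie in one null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conj}]
Note that $\sup_t|\cE_n(v;t)|$ stays bounded as $n\to\infty$. If \eqref{C} and \eqref{tail} hold, then $W_n-W=o(n^{-a})$ a.s.\ on $\cS$, by \eqref{rateW}. Multiplying \eqref{exp-emp} by $W_n$ gives \eqref{exp-conj} on $\cS$. Outside $\cS$ we have $V=0$ and eventually $Z_n=0$, so \eqref{exp-conj} holds there too.

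Conversely, suppose that \eqref{exp-conj} holds for a random vector $V'$. Letting $t\to\infty$ gives $W_n-V_0'=o(n^{-a})$, so $V_0'=W$. Dividing by $W_n$, we obtain \eqref{exp-emp} on $\cS$ with $V'$ in place of $V$. Theorem \ref{thm-emp}(2) then shows that \eqref{C} holds. By \eqref{rateW}, $\sum_{k\ge n}\tau_k=o(n^{-a})$ a.s.\ on $\cS$. This property depends on $\xi$ alone, and $\P_\xi(\cS)>0$ a.s., so \eqref{tail} follows.

Finally, assume \eqref{H1} with $\lambda=a$. Then \eqref{C} holds by Remark \ref{rem-C}. The inequality $X_k>b_k$ means $\hN_k>k^{-a}\Pi_{k+1}$. So a.s., for all large $k$,
\[
\tau_k\le\tau_k':=\E_\xi\big[X_k\ind{\ln^+\hN_k>\mu k/2}\big].
\]
Since $\E\sum_{k\geq 1}k^a\tau_k'\le C\,\E[X_0(\ln^+\hN_0)^{1+a}]<\infty$, we get $\sum_kk^a\tau_k<\infty$ a.s. This implies \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $m=\E N$.

(1) The minima in \eqref{C} are now deterministic. So \eqref{C} is equivalent to $\sum_kk^ae^k\P(N>me^k)<\infty$, that is, to $\E N(\ln^+N)^a<\infty$.

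(2) The function $\psi(y)=\E[N\ind{\ln^+N>y}]$ is non-increasing, and $\psi(2\mu k)\le m\tau_k\le\psi(\mu k/2)$ for large $k$. Thus \eqref{tail} is equivalent to
\[
\E[N(\ln^+N-y)^+]=\int_y^\infty\psi(x)\,dx=o(y^{-a}).
\]
This condition gives $\psi(2y)=o(y^{-a-1})$. Hence it implies $\E N(\ln^+N)^a=a\int_0^\infty y^{a-1}\psi(y)\,dy<\infty$, which is \eqref{C}.

(3) Choose $b$ with $\max(\lambda,a-\frac12)<b<a$, and an offspring law with $m>1$ and $\P(N=k)\sim ck^{-2}(\ln k)^{-2-b}$, $c>0$. Then $\E N(\ln^+N)^p<\infty$ for $0<p<1+b$, so \eqref{H1} and \eqref{C} hold. Also $\sum_{k\ge n}\tau_k\sim c'n^{-b}$ with $c'>0$. By \eqref{exp-emp} and \eqref{rateW}, a.s.\ on $\cS$, for all $t$ and $v$,
\[
\Pi_n^{-1}Z_n(s_nt)-\cE_n(v;t)=\cE_n(V-v;t)+\big(c'W\Phi(t)+o(1)\big)n^{-b}.
\]
In a constant environment, $\cE_n(V-v;t)$ is a polynomial in $n^{-1/2}$. Since $2b$ is not an integer, the modulus of the right side is eventually at least a positive multiple of $n^{-b}$.
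\end{proof}

\subsection{Proofs of Lemmas \ref{lem-fam}--\ref{lem-nec}}

\begin{proof}[Proof of Lemma \ref{lem-fam}]
For integers $k\ge1$ put
\[
g_n(k)=k^ae^k\P_\xi(X_n>e^k),\qquad h(k)=\E\min(1,g_0(k)),
\]
and let $h(k)=0$ for $k\le0$. Condition \eqref{C} says that $\sum_kh(k)<\infty$. With $q=2^ae$, we have
\begin{equation}\label{greg}
g_n(1)\le1,\qquad g_n(k+1)\le q\,g_n(k),\qquad h(k+1)\le q\,h(k)\qquad(k\ge1),
\end{equation}
the first bound being Markov's inequality. Write $X_u=N_u/m_{|u|}$, $b_0=1$ and $J_n=\lceil\ln b_n\rceil$. The variable $J_n$ depends only on $\xi_0,\dots,\xi_{n-1}$, and $J_n/n\to\mu$ a.s. We proceed in four steps.

\medskip\noindent\textbf{Step 1.} We show that
\begin{equation}\label{green}
C_0:=\sup_{k\in\mathbb Z}\sum_{n\ge0}\P(J_n=k)<\infty .
\end{equation}
For $n\ge n_0:=\lceil2a/\mu\rceil$ we have $\ln b_{n+1}-\ln b_n\ge\ln m_n-\mu/2$. By the law of large numbers, we can choose $i_0\ge1$ such that the events
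\[
O_n=\Big\{\sum_{l=n}^{n+i-1}(\ln m_l-\mu/2)\ge1\text{ for all }i\ge i_0\Big\}
\]
have probability at least $1/2$. The event $O_n$ is independent of $J_n$, and for $n\ge n_0$ it forces $J_{n+i}>J_n$ for all $i\ge i_0$. Hence at most $i_0$ of the events $\{J_n=k\}\cap O_n$, $n\ge n_0$, can occur. Taking expectations gives $C_0\le n_0+2i_0$.

\medskip\noindent\textbf{Step 2.} We prove part (1). For $J\in\mathbb Z$ let
\[
\bar g_n(J)=\sum_{1\le k\le J}e^{-(J-k)/2}g_n(k).
\]
We claim that
\begin{equation}\label{runs}
\sum_J\min(1,\bar g_n(J))\le C\sum_{k\ge1}\min(1,g_n(k)).
\end{equation}
We may assume that the right side is finite. Since $\min(1,\cdot)$ is subadditive, we can treat groups of indices $k$ separately. The indices with $g_n(k)\le1$ contribute at most $C\sum_kg_n(k)\ind{g_n(k)\le1}$. The other indices form finitely many maximal runs of consecutive integers. By \eqref{greg}, $g_n\le q^l$ on a run of length $l$. Such a run therefore contributes at most $l+\sum_{s\ge1}\min(1,lq^le^{-s/2})\le Cl$. This proves \eqref{runs}.

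The function $\bar g_n$ depends only on $\xi_n$, so it is independent of $J_n$. By \eqref{green} and \eqref{runs},
\[
\E\sum_n\min(1,\bar g_n(J_n))\le C_0\sum_J\E\min(1,\bar g_0(J))\le C\sum_kh(k)<\infty .
\]
Hence $\sum_n\bar g_n(J_n)<\infty$ a.s.

For $x\ge0$ and $J\ge1$ we have $\min(x^2,e^{2J})\le e^2\big(1+\sum_{k=1}^Je^{2k}\ind{x>e^k}\big)$. Also $e^{J_n-1}<b_n\le e^{J_n}$. So for large $n$,
\[
\beta_n=\frac{n^a}{b_n}\E_\xi\min(X_n^2,b_n^2)\le e^3n^ae^{-J_n}+e^3\sum_{k=1}^{J_n}\Big(\frac nk\Big)^ae^{k-J_n}g_n(k)\le e^3n^ae^{-J_n}+C\bar g_n(J_n).
\]
In the last step we used $n\le2J_n/\mu$ and $J/k\le1+J-k$ for $1\le k\le J$. Therefore $\sum_n\beta_n<\infty$ a.s.

Since $\beta_n=\E_\xi\sum_{u\in\T_n}\min(1,X_u^2/b_n^2)$, it follows that $\sum_n\sum_{u\in\T_n}X_u^2/b_n^2<\infty$ a.s. On $\cS$ we have
\[
n^\kappa c_n=W_{n+1}^{-2}\sum_{u\in\T_n}X_u^2/b_n^2
\]
and $W_{n+1}\to W>0$ a.s. This proves part (1).

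\medskip\noindent\textbf{Step 3.} Suppose now that $\sum_kh(k)=\infty$, and fix an integer $r\ge1$. We show that
\begin{equation}\label{diverge}
\Sigma:=\sum_{n\ge0}h(J_n+r)=\infty\quad\text{a.s.}
\end{equation}
For integers $k>s\ge1$, let $O_{k,s}$ be the event that $(J_n)$ visits $[k-s,k]$. We have $J_0=0$, $J_n\to\infty$ and $\ln b_{n+1}-\ln b_n\le\ln m_n$. So if $O_{k,s}$ fails, there are a.s.\ some $n\geq 0$ and $l>s$ with $J_n=k-l$ and $\ln m_n>l$. By \eqref{green},
\[
\P(O_{k,s}^c)\le C_0\sum_{l>s}\P(\ln m_0>l),
\]
and this tends to $0$ as $s\to\infty$, uniformly in $k$. If $J_n\in[k-s,k]$, then $h(J_n+r)\ge q^{-s}h(k+r)$ by \eqref{greg}. Each $J_n$ lies in at most $s+1$ of these intervals, so
\[
\Sigma\ge\frac{q^{-s}}{s+1}\sum_{k>s}h(k+r)\mathbf 1_{O_{k,s}} .
\]
Suppose that $p=\P(\Sigma\le x)>0$ for some finite $x$, and choose $s$ such that $\P(O_{k,s}^c)\le p/2$ for all $k>s$. Then
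\[
x\ge\E\big[\Sigma\ind{\Sigma\le x}\big]\ge\frac{p\,q^{-s}}{2(s+1)}\sum_{k>s}h(k+r)=\infty,
\]
a contradiction. This proves \eqref{diverge}.

\medskip\noindent\textbf{Step 4.} We prove part (2). Let $\mathscr I_n=\sigma(\xi_k,N_u:k<n,\ |u|<n)$, and let $E_n\in\mathscr I_{n+1}$ be the event that $X_u>e^{J_n+r}$ for some $u\in\T_n$. We use the inequalities $1-(1-p)^z\ge\frac12\min(1,zp)$ and $\min(1,xy)\ge\min(1,x)\min(1,y)$. When $J_n\geq 0$ they give
\[
\P(E_n|\mathscr I_n)\ge\tfrac12\min\big\{1,\ z_n(J_n+r)^{-a}e^{-J_n-r}\big\}\,h(J_n+r).
\]
Since $z_n=W_nn^ab_n\ge W_nn^ae^{J_n-1}$, the minimum has a positive lower limit a.s.\ on $\cS$. By \eqref{diverge} and L\'evy's extension of the Borel--Cantelli lemma, $E_n$ occurs infinitely often a.s.\ on $\cS$. On $E_n\cap\cS$,
\[
n^aw_n^*=\frac{\max_{u\in\T_n}X_u}{b_nW_{n+1}}>\frac{e^r}{W_{n+1}} .
\]
As $r$ is arbitrary, part (2) follows.
\end{proof}

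\begin{proof}[Proof of Lemma \ref{lem-A}]
Let $d(i,j)=\|\nu_j-\nu_i*G_{i,j}\|$. This variable is $\sH_j$-measurable, and $d(i,i)=0$. Moreover $d(i,k)\le d(i,j)+d(j,k)$ for $i\le j\le k$, because convolution with $G_{j,k}$ does not increase the norm. We shall prove that
\begin{equation}\label{DKW}
\bE[d(i,j)^2|\sH_i]\le64\sum_{k=i}^{j-1}c_k .
\end{equation}
Granting this, Lemma \ref{lem-max} applies under $\bP$ with $\alpha_k=64c_k$. For $\varepsilon>0$ and $M\ge1$ it gives
\[
\bP\Big(\max_{M\le n\le4M}d(M,n)>\varepsilon M^{-a}\Big)\le\frac{64C_*}{\varepsilon^2}\sum_{k=M}^{4M-1}k^\kappa c_k .
\]
By Lemma \ref{lem-fam}(1), the right side is summable as $M$ runs over the powers of $2$. Since $\|\mathbb A_n\|=d(k_n,n)$ and $k_n\le n\le4k_n$, the Borel--Cantelli lemma gives the result.

To prove \eqref{DKW}, fix $i<j$, and write $z=z_i$ and $\bE_i=\bE[\,\cdot\,|\sH_i]$. For $u\in\T_i$, let $\omega_u$ be the proportion of $\T_j$ that descends from $u$. Let $F_u$ be the empirical distribution of the positions of these descendants, with $F_u=\delta_{S_u}*G_{i,j}$ if there are none. Then
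\begin{gather*}
\nu_j-\nu_i*G_{i,j}=\Sigma_1+\Sigma_2*G_{i,j},\\
\Sigma_1=\sum_{u\in\T_i}\omega_u(F_u-\delta_{S_u}*G_{i,j}),\qquad\Sigma_2=\sum_{u\in\T_i}\Big(\omega_u-\frac1z\Big)\delta_{S_u}.
\end{gather*}
Thus $d(i,j)^2\le2\|\Sigma_1\|^2+2\|\Sigma_2\|^2$, and \eqref{DKW} follows from the three steps below.

\medskip\noindent\textbf{Step 1.} We show that $\bE_i\sum_u\omega_u^2\le\sum_{k=i}^{j-1}c_k$. Write $v\sim v'$ if $v$ and $v'$ have the same ancestor in $\T_i$. For $k>i$, let $q_k=z_k^{-2}\#\{(v,v')\in\T_k^2:v\sim v'\}$. Then $q_j=\sum_u\omega_u^2$, $q_{i+1}=c_i$, and
\[
q_{k+1}=c_k+\sum_{v,v'\in\T_k,\ v\ne v',\ v\sim v'}w_vw_{v'} .
\]
By \eqref{wmom}, $\bE[q_{k+1}|\sH_k]\le c_k+q_k$. The claim follows by induction.

\medskip\noindent\textbf{Step 2.} We show that $\bE_i\|\Sigma_1\|^2\le16\,\bE_iq_j$. Condition on $\sH_i$ and $\T$, and denote the conditional expectation by $E$. By (F2), the $F_u$ are independent with means $\delta_{S_u}*G_{i,j}$. Given the $F_u$, draw points $Y_u$ with laws $F_u$, and let $\epsilon_u$ be independent fair signs, independent of everything else. Symmetrisation and Jensen's inequality give
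\[
E\|\Sigma_1\|^2\le4E\Big\|\sum_u\epsilon_u\omega_uF_u\Big\|^2\le4E\Big\|\sum_u\epsilon_u\omega_u\delta_{Y_u}\Big\|^2\le16\sum_u\omega_u^2 .
\]
For the last inequality, fix the $Y_u$, list them in increasing order, and apply Doob's $L^2$ inequality to the corresponding partial sums of the $\epsilon_u\omega_u$.

\medskip\noindent\textbf{Step 3.} We show that $\bE_i\|\Sigma_2\|^2\le16\,\bE_iq_j$. List $\T_i$ as $u_1,\dots,u_z$ by increasing position, breaking ties by label. This ordering is $\sH_i$-measurable. Put $H_r=\sum_{l\le r}(\omega_{u_l}-1/z)$, so that $\|\Sigma_2\|\le\max_r|H_r|$. By (F1), the increments of $(H_r)$ are exchangeable given $\sH_i$, and they sum to zero. Hence they are centred and non-positively correlated, and $H_r/(z-r)$, $0\le r<z$, is a martingale (as in Serfling \cite{Serfling}). With $r_0=\lfloor z/2\rfloor$, Doob's inequality gives
\[
\bE_i\max_{r\le r_0}H_r^2\le\frac{4z^2}{(z-r_0)^2}\bE_iH_{r_0}^2\le16r_0\,\bE_i\omega_{u_1}^2\le8\,\bE_iq_j .
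\]
Reversing the order gives the same bound for the maximum over $r>r_0$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-B}]
In this proof $M$ runs over the powers of $2$. Put $\Delta_M=\nu_M-\rho*G_{0,M}$. Since $n\ge2k_n$, we have $\|\mathbb B_n\|\le\|\Delta_M*G_{M,2M}\|$ for $M=k_n$. The total variation of $\Delta_M$ is at most $1+|\rho|(\R)$. So by \eqref{edge1}, it suffices to show that $\|\Delta_M*\Psi_{M,2M}\|=o(M^{-a})$.

For a function $F$ of $\theta$, put
\[
[F]_M=\int_\R|F(\theta)|\,e^{-\varepsilon_0M\theta^2}\frac{d\theta}{|\theta|}.
\]
By scaling,
\begin{equation}\label{scale}
[\theta^j]_M\le CM^{-j/2},\qquad1\le j\le\kappa+1 .
\end{equation}
If $\widehat\zeta$ is integrable, Fourier inversion gives $|\zeta((y,x])|\le\pi^{-1}\int|\widehat\zeta(\theta)/\theta|\,d\theta$ for all $y<x$. With \eqref{edge2}, this yields $\|\Delta_M*\Psi_{M,2M}\|\le K[\widehat\Delta_M]_M$ for large $M$. Hence we only have to prove that
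\begin{equation}\label{goalB}
[\widehat\Delta_M]_M=o(M^{-a})\quad\text{a.s.\ on }\cS .
\end{equation}

By the definition of $f_{M,\theta}$,
\[
\widehat\Delta_M(\theta)=\nu_M(f_{M,\theta})+\varphi_{0,M}(\theta)P_M(\theta),\qquad
P_M(\theta)=\sum_{j=0}^\kappa\frac{N_{j,M}}{W_M}\frac{(\ii\theta)^j}{j!}-\widehat\rho(\theta).
\]
By \eqref{harm}, $\nu_k(f_{k,\theta})=\widehat G_{k-1}(\theta)\nu_{k-1}(f_{k-1,\theta})+D_k(f_{k,\theta})$, and $\nu_0(f_{0,\theta})=f_{0,\theta}(0)=0$. Iterating, we obtain $\nu_M(f_{M,\theta})=R_M'(\theta)+R_M''(\theta)$, where
\[
R_M'(\theta)=\sum_{k=1}^M\varphi_{k,M}(\theta)D_k\big(f_{k,\theta}\ind{|x|\le k}\big),\qquad
R_M''(\theta)=\sum_{k=1}^M\varphi_{k,M}(\theta)D_k\big(f_{k,\theta}\ind{|x|>k}\big).
\]
We estimate $P_M$, $R_M'$ and $R_M''$ in turn.

\medskip\noindent\textbf{Step 1.} The measure $\rho$ has finite support and moments $V_j/W$, $j\le\kappa$. Hence
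\[
|P_M(\theta)|\le\sum_{j=1}^\kappa\Big|\frac{N_{j,M}}{W_M}-\frac{V_j}W\Big|\,|\theta|^j+C\,|\rho|(\R)\,|\theta|^{\kappa+1}.
\]
By \eqref{rateN} and \eqref{scale}, $[P_M]_M=o(M^{-a})$ a.s.\ on $\cS$.

\medskip\noindent\textbf{Step 2.} By Lemma \ref{lem-step}, the terms of $R_M'(\theta)$ are martingale differences under $\bP$. The same lemma, together with \eqref{polybd} and \eqref{mom2}, gives
\[
\bE|R_M'(\theta)|^2\le K|\theta|^{2\kappa+2}\sum_{k=1}^Mc_{k-1}k^{\kappa+1}.
\]
By Minkowski's integral inequality and \eqref{scale}, $\bE\big([R_M']_M^2\big)\le KM^{-\kappa-1}\sum_{k\le M}c_{k-1}k^{\kappa+1}$. Since $\sum_{M\ge k}1/M\le2/k$, Lemma \ref{lem-fam}(1) yields
\[
\bE\sum_MM^\kappa[R_M']_M^2\le K\sum_{k\ge1}c_{k-1}k^\kappa<\infty .
\]
Therefore $[R_M']_M=o(M^{-a})$ a.s.\ on $\cS$.

\medskip\noindent\textbf{Step 3.} Using both bounds on $f_{k,\theta}$ in \eqref{polybd}, and then \eqref{scale}, we get
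\[
M^a[R_M'']_M\le K\sum_{k\ge1}\int_{|x|>k}y_k^\kappa\,\min\Big(1,\frac{y_k}{\sqrt M}\Big)\,d\Lambda_k .
\]
By \eqref{far} and dominated convergence, the right side tends to $0$ a.s.\ on $\cS$.

The three steps give \eqref{goalB}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-nec}]
The idea is to move the largest family of generation $n$ to another parent. This preserves the law of $\nu_{n+1}$ but changes its value by an amount of order $w_n^*$.

Condition on $\sH_n$, with $n$ so large that $s_n>0$. Write $z=z_n$, and let $x_1,\dots,x_z$ be the positions in generation $n$. Let $p_1\ge\dots\ge p_z$ be the ranked values of the $w_u$, $u\in\T_n$, so that $p_1=w_n^*$. By (F1) and (F2), $\nu_{n+1}$ has the law of
\[
\nu^\pi=\sum_{l=1}^zp_l\,\zeta_l*\delta_{x_{\pi(l)}} .
\]
Here $\pi$ is a uniform permutation of $\{1,\dots,z\}$, and $\zeta_l$ is the empirical distribution of $p_lz_{n+1}$ independent variables of law $G_n$ (with $\zeta_l=\delta_0$ if $p_l=0$). These objects are independent.

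Let $I$ be uniform on $\{1,\dots,z\}$ and independent of them, and obtain $\pi'$ from $\pi$ by exchanging the values at $1$ and $I$. Then $\nu^{\pi'}$ has the same law as $\nu^\pi$, and
\[
\nu^\pi-\nu^{\pi'}=(p_1\zeta_1-p_I\zeta_I)*(\delta_{x_{\pi(1)}}-\delta_{x_{\pi(I)}}).
\]
Consider the event
\[
x_{\pi(1)}\le-s_n,\qquad x_{\pi(I)}>s_n,\qquad\zeta_1([-s_n,s_n])\ge\tfrac34,\qquad p_I\le\tfrac14p_1 .
\]
On it, $(\nu^\pi-\nu^{\pi'})((-\infty,0])\ge\frac34p_1-p_I\ge\frac12p_1$. So at least one of $\nu^\pi$ and $\nu^{\pi'}$ is at distance at least $p_1/4$ from $\nu_n*G_n$. The points $x_{\pi(1)}$ and $x_{\pi(I)}$ are independent with law $\nu_n$. Applying Markov's inequality to the last two conditions, we obtain
\begin{equation}\label{switch}
2\,\bP\big(\|D_{n+1}\|\ge w_n^*/4\,\big|\,\sH_n\big)\ge\nu_n((-\infty,-s_n])\,\nu_n((s_n,\infty))-\frac{4\sigma_n^2}{s_n^2}-\frac4{z_nw_n^*}.
\end{equation}

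By Lemma \ref{lem-fam}(2), there is a $\sG$-measurable subsequence along which $n^aw_n^*\to\infty$. Along it $z_nw_n^*\to\infty$, because $z_n$ grows exponentially on $\cS$. Also $\sigma_n^2/s_n^2=s_{n+1}^2/s_n^2-1\to0$. So on $\cS'$, the right side of \eqref{switch} tends to $\Phi(-1)^2>0$ along the subsequence. By L\'evy's extension of the Borel--Cantelli lemma, a.s.\ on $\cS'$ we have $\|D_{n+1}\|\ge w_n^*/4$ for infinitely many $n$ in the subsequence. This proves the lemma.
\end{proof}

\section{Convergence rates of the martingales}\label{sec5}

It remains to prove Theorem \ref{thm-mart}. Following Asmussen (1976, \cite{Asmussen}), as is also done in \cite{GL18}, we derive the rates from the convergence of weighted series. The link is a consequence of Abel summation.

\begin{lem}[\cite{Asmussen}, Lemma 2]\label{lem-abel}
If $0<\alpha_n\uparrow\infty$ and the real series $\sum_n\alpha_nx_n$ converges, then $\sum_nx_n$ converges and $\sum_{k\ge n}x_k=o(1/\alpha_n)$.
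\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-mart}]
The martingale property follows from \eqref{harm}, and integrability from \eqref{polybd} and \eqref{mom1}. Outside $\cS$ the martingales are eventually zero. Assume \eqref{C}.

We first prove \eqref{rateN}. On $\cS$ we have $N_{j,n}/W_n=\nu_n(A_{j,n})$, and by \eqref{harm},
\[
\nu_n(A_{j,n})-\nu_{n-1}(A_{j,n-1})=D_n(A_{j,n}).
\]
Put $F_n=n^{(\kappa-j)/2}A_{j,n}$. Since $y_n\ge\sqrt n$, \eqref{polybd} gives $|F_n|\le Ky_n^\kappa$ and $F_n^2\le Ky_n^{2\kappa+2}/n$. By \eqref{far}, the series $\sum_nD_n(F_n\ind{|x|>n})$ converges absolutely a.s.\ on $\cS$. By Lemma \ref{lem-step}, the variables $D_n(F_n\ind{|x|\le n})$ are martingale differences under $\bP$. Using also \eqref{mom2} and Lemma \ref{lem-fam}(1), we get
\[
\sum_{n\ge1}\bE\big|D_n(F_n\ind{|x|\le n})\big|^2\le K\sum_{n\ge1}c_{n-1}n^\kappa<\infty .
\]
Hence $\sum_nn^{(\kappa-j)/2}D_n(A_{j,n})$ converges a.s.\ on $\cS$. For $j=\kappa$, this says that $N_{j,n}/W_n$ converges. For $j<\kappa$, Lemma \ref{lem-abel} gives convergence with an error $o(n^{-(\kappa-j)/2})$. Since $W_n\to W>0$ a.s.\ on $\cS$, the limit $V_j$ exists and \eqref{rateN} holds.

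To prove \eqref{rateW}, we truncate $X_u=N_u/m_{|u|}$ at $b_{|u|}$, as in Asmussen \cite{Asmussen} and Huang and Liu (2014, \cite{HL}). Write
\[
W_{k+1}-W_k=I_k+I_k'-W_k\tau_k,
\]
where
\[
I_k=\frac1{\Pi_k}\sum_{u\in\T_k}\big(X_u\ind{X_u\le b_k}-(1-\tau_k)\big),\qquad I_k'=\frac1{\Pi_k}\sum_{u\in\T_k}X_u\ind{X_u>b_k}.
\]
The $I_k$ are martingale differences under $\P_\xi$, and
\[
\E_\xi(k^aI_k)^2\le\frac{k^\kappa}{\Pi_k}\E_\xi\big[X_k^2\ind{X_k\le b_k}\big]\le\beta_k,\qquad
\P_\xi(I_k'\ne0)\le\Pi_k\P_\xi(X_k>b_k)\le\beta_k .
\]
By Lemma \ref{lem-fam}(1), a.s.\ the series $\sum_kk^aI_k$ converges and $I_k'=0$ for all large $k$. Lemma \ref{lem-abel} now gives
\[
W_n-W=\sum_{k\ge n}W_k\tau_k+o(n^{-a})\quad\text{a.s.}
\]
Since $\tau_k\ge0$ and $W_k\to W>0$ a.s.\ on $\cS$, this is \eqref{rateW}.
\end{proof}

\end{document}
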